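\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pk}{\mathbb{P}^k}
\newcommand{\pN}{\mathbb{P}^N}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Cp}{\mathscr{C}_p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CV}{CV}

\title[Random endomorphisms with heavy tails]{Random Holomorphic Endomorphisms of $\mathbb{P}^k$\\ with Heavy Tails}
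\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compositions of independent random endomorphisms of $\pk$ whose law may be concentrated very close to the degenerate maps. We show that random Green currents need not exist, and we find the optimal moment condition for their existence. For non-pluripolar laws no moment is needed. For an arbitrary law, pre-images of points equidistribute uniformly and exponentially fast in the mean if and only if the maps have no common exceptional set. On the Riemann sphere, convergence can fail only for monomial maps. Exponential mixing and central limit theorems follow without compactness of the support.
\end{abstract}

\maketitle

\section{Introduction}

For a single holomorphic endomorphism $f$ of $\pk$ of degree $d\geq 2$, the normalized pull-backs $d^{-pn}(f^n)^*\omega^p$ of the powers of the Fubini--Study form converge to the Green currents of $f$. For $p=k$ the limit is an exponentially mixing measure \cite{DNS,DSs}. We ask what remains of these facts when a new map is drawn at each step from an arbitrary law.

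The endomorphisms of degree $d$ form the complement $\Hd$ of a hypersurface $\M$ in a projective space $\pN$. Fix a Borel probability measure $m$ on $\Hd$. Let $(\Omega,\p)=(\Hd,m)^{\mathbb N}$, with expectation $\E$ and shift $\theta$. For $\lambda=(f_0,f_1,\dots)\in\Omega$ and $f\in\Hd$ put
$$F_n=f_{n-1}\circ\dots\circ f_0,\qquad \kappa(f)=1+|\log\dist(f,\M)|.$$
Let $\Cp$ be the set of positive closed $(p,p)$ currents of mass one. We say that the \emph{random Green current of order $p$ exists} if $d^{-pn}F_n^*\omega^p$ converges almost surely. By continuity of pull-backs, the limit $T_p(\lambda)$ then satisfies
\begin{equation}\label{inv}
f_0^*T_p(\theta\lambda)=d^p\,T_p(\lambda)
\end{equation}
on a $\theta$-invariant set of probability one.

Forn\ae ss and Weickert \cite{FW} constructed these currents for small random perturbations of one map. De Th\'elin \cite{dT} constructed them when $\kappa\in L^1(m)$, for general ergodic sequences. Under the same hypothesis, Bayraktar \cite{B} obtained H\"older continuous super-potentials. The first assertion of \cite[Theorem 1.1]{B} (we refer throughout to the arXiv version) is that the currents exist for every $m$. Its proof uses that, almost surely, $\dist(f_j,\M)\geq e^{-\epsilon j}$ for all large $j$. By the Borel--Cantelli lemmas, this event has probability zero unless $\kappa\in L^1(m)$. Our first two results deal with the non-integrable case.

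\begin{thm}\label{green}
The random Green currents of all orders $1\leq p\leq k$ exist in each of the following cases.
\begin{enumerate}
\item[(a)] $\log\kappa\in L^1(m)$. In this case $T_1(\lambda)$ has a continuous quasi-potential and $T_p(\lambda)=T_1(\lambda)^p$.
\item[(b)] $m$ is not carried by a pluripolar subset of $\pN$. In this case there are $C>0$ and $\gamma<1$ such that, for every $S\in\Cp$ and every test form $\Phi$,
$$\E\,\big|\la d^{-pn}F_n^*S-T_p(\lambda),\Phi\ra\big|\leq C\gamma^n\|\Phi\|_{\mathscr C^2}.$$
\end{enumerate}
\end{thm}

Part (a) is the classical telescoping argument with a sharper bound on the potentials. Part (b) involves no moment, and applies as soon as $m$ has a non-zero absolutely continuous part. It gives $d^{-pn}F_n^*S_n\to T_p(\lambda)$ almost surely for every deterministic sequence $S_n\in\Cp$, however singular. Its proof uses the $dd^c$-method of \cite{DS06} in the parameter space. Compare \cite{RS} for pre-images of generic linear subspaces, and \cite{Ne} for finitely supported random birational maps of $\mathbb P^2$.

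\begin{thm}\label{counter}
Let $\xi$ be a symmetric real random variable, and let $m$ be the law of the map $[e^{\xi}z_0^d:z_1^d:\dots:z_k^d]$. Then $\kappa$ is comparable to $1+|\xi|$. If $\log\kappa\notin L^1(m)$, then almost surely $d^{-pn}F_n^*\omega^p$ diverges for every $1\leq p\leq k$.
\end{thm}

So the unconditional assertion in \cite{B} is false, and the moment in Theorem \ref{green}(a) cannot be lowered.

These examples preserve the coordinate hyperplanes. In top degree, invariant sets of this kind are the only obstruction. A non-empty proper algebraic set $\Ex\subset\pk$ is \emph{exceptional for $m$} if $f^{-1}(\Ex)=\Ex$ for $m$-almost every $f$. There is no such set if, for instance, $\supp m$ is Zariski dense. For an endomorphism $g$ of degree $D$ define, counting multiplicities,
$$\LL_g\phi(x)=D^{-k}\sum_{g(y)=x}\phi(y),\qquad\text{and put}\qquad P\phi=\int\LL_f\phi\,dm(f).$$
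We write $\osc\phi=\max\phi-\min\phi$.

\begin{thm}\label{main}
For every probability measure $m$ on $\Hd$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is no exceptional set for $m$.
\item[(ii)] There are $C>0$ and $\gamma<1$ with $\E\osc(\LL_{F_n}\phi)\leq C\gamma^n\|\phi\|_{\mathscr C^2}$ for all $n$ and $\phi$.
\item[(iii)] There are $C>0$ and $\gamma<1$ with $\osc(P^n\phi)\leq C\gamma^n\|\phi\|_{\mathscr C^2}$ for all $n$ and $\phi$.
\end{enumerate}
If they hold, then the random Green measure $\mu_\lambda=T_k(\lambda)$ exists. Moreover, for some $\gamma<1$ and almost every $\lambda$,
$$\sup_{a\in\pk}\big|\la d^{-kn}F_n^*\delta_a-\mu_\lambda,\phi\ra\big|\leq C_\lambda\gamma^n\|\phi\|_{\mathscr C^2}\qquad\text{for all $n$ and $\phi$.}$$
\end{thm}

For one map, equidistribution of pre-images is due to \cite{Ly,FLM} when $k=1$. For general $k$ see \cite{BD,DSs}, and \cite{DSe} for the exponential speed. Finitely generated semigroups and compact families on $\mathbb P^1$ are treated in \cite{Bo,Su,Jo}, and sequences satisfying summability conditions in \cite{DS06,Ok}. We use the inverse branch method of \cite{Ly,FLM,BD}. The new point is that it yields a recursive inequality for oscillations which involves only the degrees of the maps. A fixed block of maps then contracts the oscillation, however degenerate the other maps are.

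In dimension one, the existence problem has a complete answer.

\begin{thm}\label{sphere}
Let $k=1$. The random Green measure exists for every $m$, except possibly when there is a coordinate in which $m$-almost every map has the form $tz^{\pm d}$. In that case $d^{-n}F_n^*\omega$ converges if and only if the radius of the circle $\{|F_n|=1\}$ converges in $[0,\infty]$.
\end{thm}

We turn to ergodic properties. Let $X=\Omega\times\pk$, with Borel algebra $\mathscr B$, and let $\tau(\lambda,x)=(\theta\lambda,f_0(x))$. When $\mu_\lambda$ exists, set $\mu=\int\delta_\lambda\otimes\mu_\lambda\,d\p(\lambda)$ and $\nu=\E\mu_\lambda$. Functions on $\pk$ are also regarded as functions on $X$. Put
$$C_n(\varphi,\psi)=\int(\varphi\circ\tau^n)\,\psi\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu .$$

\begin{thm}\label{mixing}
\begin{enumerate}
\item[(a)] If $m$ has no exceptional set, there is $\gamma<1$ such that, for $0<\alpha\leq1$,
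$$|C_n(\varphi,\psi)|\leq C\gamma^{\alpha n/2}\|\varphi\|_{L^1(\mu)}\|\psi\|_{\mathscr C^\alpha(\pk)}.$$
\item[(b)] If $\kappa\in L^q(m)$ with $1<q<\infty$, then dsh functions belong to $L^q(\nu)$, and
$$|C_n(\varphi,\psi)|\leq Cd^{-n}\|\varphi\|_{L^{q/(q-1)}(\mu)}\|\psi\|_{DSH(\pk)}.$$
\end{enumerate}
\end{thm}

Let $(Z_n)$ be the Markov chain of random pre-images, with transition operator $P$ and initial law $\nu$.

\begin{thm}\label{clt}
Let $\psi:\pk\to\mathbb R$ have $\nu$-mean zero. Assume one of the following:
\begin{enumerate}
\item[(a)] $m$ has no exceptional set and $\psi$ is H\"older continuous;
\item[(b)] $\log\kappa\in L^2(m)$ and $\psi$ is H\"older continuous;
\item[(c)] $\kappa\in L^2(m)$ and $\psi$ is dsh.
\end{enumerate}
Then $n^{-1/2}\sum_{j<n}\psi\circ\tau^j$ (under $\mu$) and $n^{-1/2}\sum_{j<n}\psi(Z_j)$ both converge in law to the centered Gaussian of variance
$$\sigma^2=\la\nu,\psi^2\ra+2\sum_{n\geq1}\la\nu,\psi\,P^n\psi\ra .$$
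If $\sigma=0$, then $\psi=h\circ\tau-h$ with $h\in L^1(\mu)$, and $h\in L^2(\mu)$ in cases (a) and (c).
\end{thm}

Exponential mixing and the central limit theorems are proved in \cite{B} for bounded $\kappa$, following \cite{DNS}. See \cite{dT} for fiberwise mixing and \cite{B18} for a non-autonomous invariance principle. The moments in Theorems \ref{mixing}(b) and \ref{clt}(c) are optimal (Remark \ref{sharp}). We do not claim this for Theorem \ref{clt}(b).

One may hope that the absence of exceptional sets gives Green currents of every order. Proposition \ref{line} shows that it does not. We have not been able to decide whether Zariski density of $\supp m$ suffices when $p<k$.

\section{Background}

\subsection{Currents and dsh functions}
We refer to \cite{Dem,DSs} for the facts in this subsection. We normalize $\omega=dd^c\log\|z\|$ so that $\int\omega^k=1$. Test functions and forms are real. Constants $C$ may change from line to line, and never depend on $n$ or $\lambda$.

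For an endomorphism $g$ of degree $D$, the operator $L_g=D^{-p}g^*$ is continuous on $\Cp$ \cite{DS07}, and $L_{g\circ h}=L_hL_g$. For $p=k$ it is dual to $\LL_g$. Smooth forms are dense in $\Cp$.

Let $\K$ be the set of $\omega$-psh functions with maximum $0$. It is compact in $L^1$, and there is $\rho>0$ such that
\begin{equation}\label{skoda}
\int e^{-\rho v}\omega^k\leq C\qquad(v\in\K).
\end{equation}
A dsh function is a difference of two quasi-psh functions. Let $\|\psi\|_*$ be the least mass of positive closed currents $R^\pm$ with $dd^c\psi=R^+-R^-$, and let $\|\psi\|_{DSH}=\|\psi\|_{L^1}+\|\psi\|_*$. We have $\|\psi\|_*\leq C\|\psi\|_{\mathscr C^2}$. Outside a pluripolar set,
\begin{equation}\label{dec}
\psi=c+\|\psi\|_*\,(v^+-v^-)\qquad\text{with } c\in\mathbb R,\ v^\pm\in\K .
\end{equation}
Since $g_*$ multiplies the mass of a positive closed $(1,1)$ current by $D^{k-1}$,
\begin{equation}\label{contr}
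\|\LL_g\psi\|_*\leq D^{-1}\|\psi\|_* .
\end{equation}
If $G$ and $G'$ are continuous and $\omega$-psh, integration by parts gives the Chern--Levine--Nirenberg inequality
\begin{equation}\label{cln}
\big|\la(\omega+dd^cG)^k-(\omega+dd^cG')^k,\psi\ra\big|\leq 2k\,\|G-G'\|_\infty\|\psi\|_* .
\end{equation}

We also use interpolation in the following form, which follows by regularization at scale $b^{1/2}$. If a seminorm is bounded by $C\|\cdot\|_\infty$ and by $Cb\|\cdot\|_{\mathscr C^2}$, then it is bounded by $C'\min(1,b)^{\alpha/2}\|\cdot\|_{\mathscr C^\alpha}$.

\subsection{Maps close to $\M$}
We choose the Fubini--Study form $\omega_N$ of $\pN$ invariant under $f\mapsto\sigma\circ f$ for $\sigma\in U(k+1)$. Another choice changes $\kappa$ by a bounded amount.

\begin{lem}\label{pot}
For $f\in\Hd$ we have $L_f\omega=\omega+dd^cu_f$ with $-C\kappa(f)\leq u_f\leq0$. Moreover $f^*\omega\leq e^{C\kappa(f)}\omega$.
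\end{lem}

\begin{proof}
Let $\hat f$ be a homogeneous lift of $f$ with $\max_{\|z\|=1}\|\hat f(z)\|=1$, and put $u_f=d^{-1}\log\|\hat f(z)\|$ for $\|z\|=1$. The polynomial map $\hat f-\la\cdot,z\ra^d\hat f(z)$ vanishes at $z$. Hence $\dist(f,\M)\leq C\|\hat f(z)\|$, which is the first estimate. The second follows from $\|Df\|\leq C/\min_{\|z\|=1}\|\hat f(z)\|$.
\end{proof}

Consequently
\begin{equation}\label{tele}
L_{F_n}\omega^p=(\omega+dd^cG_n)^p,\qquad G_n=\sum_{j<n}d^{-j}u_{f_j}\circ F_j .
\end{equation}
We set $\Gamma_n=\sum_{j\geq n}d^{-j}\kappa(f_j)$.

\section{Random Green currents}

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{green}(a)]
The hypothesis gives $\sum_j m\{\kappa>d^{j/2}\}<\infty$, so $\Gamma_0<\infty$ almost surely. By Lemma \ref{pot}, $G_n$ converges uniformly to a function $G$, and
\begin{equation}\label{tail}
\|G-G_n\|_\infty\leq C\,\Gamma_n .
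\end{equation}
The Bedford--Taylor convergence theorem gives $L_{F_n}\omega^p\to(\omega+dd^cG)^p$.
\end{proof}

Part (b) requires two lemmas. Let $\K_N$ be the analogue of $\K$ on $\pN$.

\begin{lem}\label{good}
If $m$ is not carried by a pluripolar set, there are $M>0$ and a Borel set $\mathcal G\subset\Hd$ with $m(\mathcal G)>0$ such that
$$m(\mathcal G\cap\{v\leq-t\})\leq M/t\qquad\text{for all } v\in\K_N,\ t>0.$$
\end{lem}

\begin{proof}
Suppose not, and fix $M$. Then every set of positive measure contains a set $E$ of positive measure on which $m(E)v\leq-M$ for some $v\in\K_N$. By exhaustion we find disjoint sets $E_i$ of this kind, with functions $v_i$, such that $\sum m(E_i)=1$. The function $w_M=\sum m(E_i)v_i$ is $\omega_N$-psh and non-positive. Its $L^1$ norm is bounded independently of $M$, and $w_M\leq-M$ holds $m$-almost everywhere. So $\sum_{j\geq1}2^{-j}w_{2^j}$ is a quasi-psh function equal to $-\infty$ at $m$-almost every point. This is a contradiction.
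\end{proof}

\begin{lem}\label{onestep}
Let $\mathcal G$ be as above. For every endomorphism $A$ of any degree $D\geq1$, all smooth $S,S'\in\Cp$, and $\|\Phi\|_{\mathscr C^2}\leq1$,
$$\int_{\mathcal G}\big|\la L_AL_f(S-S'),\Phi\ra\big|\,dm(f)\leq CD^{-1/2},$$
where $C$ does not depend on $A$, $S$ or $S'$.
\end{lem}

\begin{proof}
The function $h(f)=\la L_AL_fS,\Phi\ra$ is smooth on $\Hd$, and $|h|\leq C$. Let $\Psi(f,x)=f(A(x))$, and let $\pi_1,\pi_2$ be the projections of $\Hd\times\pk$. Then $h=(dD)^{-p}\pi_{1*}(\Psi^*S\wedge\pi_2^*\Phi)$. The forms $C\omega^{k-p+1}\pm dd^c\Phi$ are strongly positive, so
$$\pm dd^ch\leq R:=C(dD)^{-p}\,\pi_{1*}\big(\Psi^*S\wedge\pi_2^*\omega^{k-p+1}\big).$$

The mass of $R$ is the integral of a smooth closed form over the closure of the graph of $\Psi$. It therefore depends only on the cohomology class of $S$. The pull-back by $\Psi$ of a linear subspace of codimension $p$ is cut out by $p$ equations of bidegree $(1,dD)$. By B\'ezout's theorem, the mass of $R$ is at most $C(dD)^{-p}\,p(dD)^{p-1}$.

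By the Skoda--El Mir theorem, $R$ extends to a positive closed current on $\pN$. After adding a multiple of $\omega_N$, we can write $R=r(\omega_N+dd^cv)$ with $r=C/D$ and $v\in\K_N$. The function $v+h/r$ is $\omega_N$-psh on $\Hd$ and bounded above, so it extends across $\M$. Thus $h=c+r(v'-v)$ with $c\in\mathbb R$ and $v'\in\K_N$. In particular the mean $\bar h=\int h\,\omega_N^N$ satisfies $|\bar h-c|\leq Cr$. Lemma \ref{good} gives
$$m\big(\mathcal G\cap\{|h-c|>D^{-1/2}\}\big)\leq 2MrD^{1/2}.$$
Since $h$ is bounded, we obtain $\int_{\mathcal G}|h-\bar h|\,dm\leq CD^{-1/2}$.

Finally, $\omega_N$ is invariant under $U(k+1)$, and the average of $\sigma^*S$ over this group is $\omega^p$. Hence $\bar h$ does not depend on $S$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}(b)]
Let $S,S'\in\Cp$ be smooth and let $\|\Phi\|_{\mathscr C^2}\leq1$. Outside an event of probability $(1-m(\mathcal G))^{\lfloor n/2\rfloor}$, there is a first index $j\in[n/2,n)$ with $f_j\in\mathcal G$. Condition on $j$ and on all the maps other than $f_j$. Then $f_j$ has law $m|_{\mathcal G}/m(\mathcal G)$. Moreover $L_{F_n}(S-S')=L_{F_j}L_{f_j}(S_1-S_1')$, where $S_1,S_1'\in\Cp$ are smooth and do not depend on $f_j$. Lemma \ref{onestep} with $A=F_j$ gives, for some $\gamma<1$,
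\begin{equation}\label{two}
\E\,|\la L_{F_n}(S-S'),\Phi\ra|\leq C(1-m(\mathcal G))^{\lfloor n/2\rfloor}+Cd^{-n/4}\leq C\gamma^n .
\end{equation}
By density and dominated convergence, this holds for all $S,S'\in\Cp$.

Since $f_n$ is independent of $F_n$, we may take $S=L_{f_n}\omega^p$ and $S'=\omega^p$. Thus the increments of $\la L_{F_n}\omega^p,\Phi\ra$ have $L^1(\p)$ norm at most $C\gamma^n$. This sequence therefore converges almost surely, and at an exponential rate in $L^1(\p)$. A countable dense set of forms $\Phi$ gives the existence of $T_p(\lambda)$. The stated estimate follows by one more application of \eqref{two}.
\end{proof}

\subsection{Divergence}

\begin{proof}[Proof of Theorem \ref{counter}]
We have $\osc u_f\geq|\xi|/d$, so $1+|\xi|\leq C\kappa(f)$ by Lemma \ref{pot}. Conversely, the resultant of the normalized lift has modulus at least $e^{-C(1+|\xi|)}$ and at most $C\dist(f,\M)$. This proves the first assertion.

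Let $\xi_j$ be the parameter of $f_j$. Then
$$F_n=[e^{d^ns_n}z_0^{d^n}:z_1^{d^n}:\dots:z_k^{d^n}],\qquad s_n=\sum_{j<n}d^{-j-1}\xi_j .$$
If $\log\kappa\notin L^1(m)$, then almost surely $|\xi_j|>d^{2j}$ infinitely often, so $(s_n)$ is unbounded. By symmetry and the zero-one law, almost surely
\begin{equation}\label{oscil}
\limsup s_n=+\infty,\qquad\liminf s_n=-\infty .
\end{equation}

In the chart $z_0=1$, with coordinates $w$ and sup norm $|w|$, the form $L_{F_n}\omega$ has a potential $g_n=\max(s_n,\log|w|)+O(d^{-n})$. Let $\chi\geq0$ be a test function equal to $1$ near the closed unit polydisc, and put
$$I(g)=\int\chi\,(dd^cg)^p\wedge(dd^c\|w\|^2)^{k-p}.$$
By Stokes' theorem, $I(g)$ depends only on the values of $g$ near $\supp d\chi$. Along a subsequence with $s_n\to+\infty$, the functions $g_n-s_n$ tend to $0$ locally uniformly, so $I(g_n)\to0$. Along a subsequence with $s_n\leq0$, we have $I(g_n)=I(\max(g_n,0))$ for large $n$, and this tends to $I(\log^+|w|)>0$. Hence $L_{F_n}\omega^p$ diverges.
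\end{proof}

The same oscillation can take place on an invariant line which is not totally invariant.

\begin{prop}\label{line}
For $k=2$ and every $d\geq2$, there is a law $m$ without exceptional set such that $d^{-n}F_n^*\omega$ diverges almost surely.
\end{prop}

\begin{proof}
Let $m$ be the law of the map with lift
$$\hat f=\big(e^{\xi}z_0^d+z_2Q_0,\ z_1^d+z_2Q_1,\ e^{-\eta}z_2Q_2\big),$$
where $\xi$, $\eta$ and $Q$ are independent and chosen as follows. The triple $Q$ of forms of degree $d-1$ is uniformly distributed in a ball. The variable $\xi$ is symmetric with $\E\log^+|\xi|=\infty$. Put $\Xi_n=1+\sum_{j\leq n}|\xi_j|$, and choose numbers $M_n$ with $\p(d^{2n}\Xi_n>M_n)\leq n^{-2}$. Take $\eta\geq0$ with $\p(\eta\geq M_n)\geq n^{-1/2}$ for all $n\geq1$. By Borel--Cantelli, almost surely
\begin{equation}\label{eta}
\sum_{j<n}\eta_j\geq d^{2n}\,\Xi_n\qquad\text{for all large } n.
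\end{equation}
The map $f$ is holomorphic for generic $Q$, because it is so for $Q=(0,0,z_2^{d-1})$.

Suppose that $\Ex$ is exceptional. If $z_2\neq0$, then $f(z)$ has an absolutely continuous law. So $\Ex$ is contained in the line $\{z_2=0\}$. The curve $\{Q_2=0\}$ is mapped onto this line. It must therefore meet $\Ex$, and it must lie in $\Ex$ if $\Ex$ is the whole line. For generic $Q_2$ this is impossible, whether $\Ex$ is finite or not.

Now write $\hat F_n(x,1,y)=(a_n,b_n,c_n)$, and put
$$r_n=\log|a_n/b_n|,\qquad t_n=\log\big(|c_n|/\max(|a_n|,|b_n|)\big).$$
For a large constant $C_0$, consider the condition
\begin{equation}\label{near}
t_n\leq-d|r_n|-|\xi_n|-C_0 .
\end{equation}
It makes the terms $z_2Q_0$ and $z_2Q_1$ at most half as large as the leading terms. So it implies
$$\big|\log|a_{n+1}|-d\log|a_n|-\xi_n\big|\leq\log2,\qquad\big|\log|b_{n+1}|-d\log|b_n|\big|\leq\log2,$$
and $t_{n+1}\leq t_n-\eta_n+|\xi_n|+C$. If \eqref{near} holds at all times before $n$, then
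$$|r_n|\leq d^n(|r_0|+2+\Xi_n),\qquad t_n\leq t_0-\sum_{j<n}\eta_j+\Xi_n+Cn .$$
Fix $R>0$. By \eqref{eta} and induction, \eqref{near} holds for all $n$ on an open set $U=\{|\log|x||<R,\ |y|<\epsilon\}$, where $\epsilon=\epsilon(\lambda,R)>0$. On $U$ we obtain
$$d^{-n}\log\|\hat F_n(x,1,y)\|=\max(\log|x|+s_n,0)+O(1),$$
with an error bounded independently of $R$.

If $L_{F_n}\omega$ converged, these potentials would converge in $L^1_{loc}(\C^2)$ after subtraction of constants. By \eqref{oscil}, their limit would agree on $U$, up to such an error, both with a constant and with $\log|x|$ plus a constant. This is absurd for large $R$.
\end{proof}

\section{Random pre-images}

Given a continuous function $\phi$ and any sequence $(f_n)$ in $\Hd$, we write
$$\psi_n=\LL_{F_n}\phi,\qquad o_n=\osc\psi_n,\qquad c_n=\int\psi_n\,\omega^k=\la L_{F_n}\omega^k,\phi\ra .$$
The values of $\psi_{n+1}=\LL_{f_n}\psi_n$ are averages of values of $\psi_n$. So the intervals $[\min\psi_n,\max\psi_n]$ are nested.

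\subsection{Inverse branches}
Let $\CV(g)$ be the set of critical values of $g$. For $f\in\Hd$ it is a hypersurface of degree at most $e_0=(k+1)(d-1)d^{k-1}$.

Let $g$ have degree $D$, let $\Sigma$ be a hypersurface, and let $\Lambda$ be a line not contained in $g(\Sigma)$. The curve $g^{-1}(\Lambda)$ has degree at most $D^{k-1}$, and each of its components maps onto $\Lambda$. By B\'ezout's theorem,
\begin{equation}\label{bez}
\#\big(g^{-1}(\Lambda)\cap\Sigma\big)\leq D^{k-1}\deg\Sigma .
\end{equation}
Such a line passes through every point, so the same bound holds for every fibre of $g$.

We also need the area-diameter inequality \cite[Appendix]{BD}: for a holomorphic map $\beta$ from the unit disc to $\pk$, the image of the disc of radius $1/2$ has diameter at most $C\,\mathrm{area}(\beta)^{1/2}$.

\begin{lem}\label{local}
Let $\delta>0$ be small and let $n\geq\ell\geq1$. If $x$ is at distance at least $\delta$ from $\CV(f_{n-1}\circ\dots\circ f_{n-\ell})$, then
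$$|\psi_n(x)-c_n|\leq e_0\sum_{j=\ell}^{n-1}d^{-j}o_{n-j}+C_\delta\,d^{-n/2}\|\phi\|_{\mathscr C^2},$$
where $C_\delta$ depends only on $k$ and $\delta$.
\end{lem}

\begin{proof}
For almost every $y\in B(x,\delta/2)$, the line $\Lambda$ through $x$ and $y$ is not contained in $\CV(F_n)$. Fix such a $y$. Let $\Delta$ be the disc $\Lambda\cap B(x,\delta)$, and let $H_j=f_{n-1}\circ\dots\circ f_{n-j}$.

We define families $\mathcal B_j$ of holomorphic maps $\beta:\Delta\to\pk$ with $H_j\circ\beta=\mathrm{id}$ and pairwise disjoint images. The family $\mathcal B_0$ consists of the inclusion. Call $\beta\in\mathcal B_j$ \emph{bad} if its image meets $\CV(f_{n-j-1})$. Every other $\beta\in\mathcal B_j$ has $d^k$ lifts under $f_{n-j-1}$, and these lifts form $\mathcal B_{j+1}$.

By hypothesis there are no bad maps for $j<\ell$. By \eqref{bez} there are at most $e_0d^{(k-1)j}$ bad maps for any $j$. On $\Delta$ we have
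$$\psi_n=\sum_{j=\ell}^{n-1}d^{-kj}\sum_{\beta\in\mathcal B_j\text{ bad}}\psi_{n-j}\circ\beta\ +\ d^{-kn}\sum_{\beta\in\mathcal B_n}\phi\circ\beta .$$
The family $\mathcal B_n$ has at most $d^{kn}$ members, of total area at most $d^{(k-1)n}$. The area-diameter and Cauchy--Schwarz inequalities give $\sum_{\mathcal B_n}\dist(\beta(x),\beta(y))\leq Cd^{kn-n/2}$. Hence
$$|\psi_n(x)-\psi_n(y)|\leq e_0\sum_{j=\ell}^{n-1}d^{-j}o_{n-j}+Cd^{-n/2}\|\phi\|_{\mathscr C^2}.$$
By \eqref{dec} and \eqref{contr}, $\|\psi_n-c_n\|_{L^1}\leq Cd^{-n}\|\phi\|_{\mathscr C^2}$. Averaging over $y$ completes the proof.
\end{proof}

\subsection{Exceptional sets}
Let $\supp m$ denote the support of $m$ in $\Hd$. A \emph{word} is a finite composition of elements of $\supp m$. Fix $g\in\supp m$, and choose $\ell$ and $V$ by
\begin{equation}\label{ell}
e_0\sum_{j\geq\ell}d^{-j/2}\leq\frac18,\qquad V=\CV(g^\ell).
\end{equation}

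\begin{lem}\label{escape}
If $m$ has no exceptional set, there is a word none of whose fibres is contained in $V$.
\end{lem}

\begin{proof}
For a word $B$ and an algebraic set $W$, put $B_\sharp W=\{a: B^{-1}(a)\subset W\}$. The map $B$ is finite and flat, hence open in the Zariski topology. Therefore $B_\sharp W$ is algebraic, of dimension at most $\dim W$. Also, $B^{-1}$ commutes with Zariski closure and preserves pure dimension. Note that $(h\circ B)_\sharp=h_\sharp B_\sharp$.

We first show that, for every proper algebraic set $W$,
\begin{equation}\label{trap}
(g^n)_\sharp W\subset V\qquad\text{for all large } n.
\end{equation}
Let $a\notin V$ and $N_j=\#g^{-j}(a)$. Then $N_\ell=d^{k\ell}$, and $N_{j+1}\geq d^k(N_j-e_0d^{(k-1)j})$ by \eqref{bez}. So $N_n\geq d^{kn}/2$ for $n\geq\ell$. By \eqref{bez} again, only $O(d^{(k-1)n})$ of these points lie in $W$, uniformly in $a$. This proves \eqref{trap}.

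Suppose now that $B_\sharp V\neq\emptyset$ for every word $B$. Among these sets choose one, $W$, of least dimension $l$ and, subject to this, with the least number $s$ of $l$-dimensional components. Let $Y_B$ be the union of the $l$-dimensional components of $B_\sharp W$. By minimality it has at least $s$ components. For $h\in\supp m$, the set $h^{-1}(Y_{hB})$ is a union of components of $Y_B$, and it has at least as many components as $Y_{hB}$. By induction on the length of $B$, every $Y_B$ has exactly $s$ components, and
$$h^{-1}(Y_{hB})=Y_B .$$

Let $h\in\supp m$, and let $\mathcal W$ be a non-empty set of words with $h\mathcal W\subset\mathcal W$. Let $\Ex_n$ be the Zariski closure of $\bigcup_{B\in\mathcal W}Y_{h^nB}$. These sets decrease, so they stabilize. They also satisfy $h^{-1}(\Ex_{n+1})=\Ex_n$. By descending induction they are all equal, and $h^{-1}(\Ex_0)=\Ex_0$.

We apply this twice. First take $h=g$ and $\mathcal W=\{g^jB:j\geq0\}$ for a fixed word $B$. By \eqref{trap}, $\Ex_n\subset V$ for large $n$, and so $Y_B\subset V$. Next take for $\mathcal W$ the set of all words. Then $\Ex_0$ does not depend on $h$, and we have just seen that it is contained in $V$. Hence $\Ex_0$ is an exceptional set, a contradiction.
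\end{proof}

\subsection{Uniform equidistribution}
The next statement is deterministic.

\begin{prop}\label{block}
Assume that $m$ has no exceptional set. There are $b\in\mathbb N$, $K>0$, $\gamma_1<1$ and an open set $\mathcal U\subset\Hd^{\,b}$ of positive $m^{\otimes b}$-measure such that, for every sequence $(f_n)$ in $\Hd$,
$$o_n\leq K\gamma_1^{J_n}\|\phi\|_{\mathscr C^2},\qquad J_n=\#\{0\leq i<\lfloor n/b\rfloor:(f_{ib},\dots,f_{ib+b-1})\in\mathcal U\}.$$
\end{prop}

\begin{proof}
Let $g_r\circ\dots\circ g_1$ be the word given by Lemma \ref{escape}, so that $r\geq1$, and let $b=\ell+r$. Fibres depend continuously on the map and on the point. Critical values depend upper semicontinuously on the map. By compactness of $\pk$, there are $\delta>0$ and a neighborhood $\mathcal U$ of $(g,\dots,g,g_1,\dots,g_r)$ with the following property. If $(f_{n-\ell},\dots,f_{n+r-1})\in\mathcal U$, then every fibre of $f_{n+r-1}\circ\dots\circ f_n$ contains a point at distance at least $\delta$ from $\CV(f_{n-1}\circ\dots\circ f_{n-\ell})$.

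Let $\|\phi\|_{\mathscr C^2}\leq1$ and $K=\max(2,8C_\delta)$. Define
$$\tilde o_0=K,\qquad\tilde o_{n+1}=\max(d^{-1/2}\tilde o_n,\ o_{n+1}).$$
This sequence is non-increasing. It satisfies $Kd^{-n/2}\leq\tilde o_n$ and $o_{n-j}\leq d^{j/2}\tilde o_n$ for $0\leq j\leq n$.

Suppose that $(f_{n-\ell},\dots,f_{n+r-1})\in\mathcal U$. By Lemma \ref{local} and \eqref{ell}, every fibre of $f_{n+r-1}\circ\dots\circ f_n$ contains a point $x$ with $|\psi_n(x)-c_n|\leq\tilde o_n/4$. Put $\epsilon=d^{-kr}$. Every value of $\psi_{n+r}$ equals $\epsilon\psi_n(x)$, for such an $x$, plus $1-\epsilon$ times an average of values of $\psi_n$. Therefore
$$o_{n+r}\leq\epsilon\,\tilde o_n/2+(1-\epsilon)o_n\leq(1-\epsilon/2)\,\tilde o_n .$$
It follows that $\tilde o_{n+r}\leq\gamma_1\tilde o_{n-\ell}$ with $\gamma_1=\max(d^{-1/2},1-\epsilon/2)$. Applying this to each block counted by $J_n$ proves the proposition.
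\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and let $a=m^{\otimes b}(\mathcal U)$. Then $\E\gamma_1^{J_n}=(1-a+a\gamma_1)^{\lfloor n/b\rfloor}$, which gives (ii). By the law of large numbers, $J_n/n\to a/b$ almost surely. So for almost every $\lambda$ and every $\phi\in\mathscr C^2$, the nested intervals $[\min\psi_n,\max\psi_n]$ shrink exponentially fast to a point. This point is a positive normalized linear functional of $\phi$, so it equals $\la\mu_\lambda,\phi\ra$ for a probability measure $\mu_\lambda$. The intervals contain $c_n$ and all the numbers $\la L_{F_n}\delta_x,\phi\ra=\psi_n(x)$. This proves the last assertions of the theorem.

Since $P^n\phi=\E\psi_n$, (ii) implies (iii).

Finally, suppose that $\Ex$ is exceptional. Let $Q_i$ be forms of a common degree $e$ which define $\Ex$, and put $\phi=\sum|Q_i|^2/\|z\|^{2e}$. Then $P^n\phi=0$ on $\Ex$. Choose $M$ with $m\{\kappa\leq M\}>0$. The event
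$$A_n=\{\kappa(f_j)\leq Md^{j/2}\text{ for all }j<n\}$$
has probability $e^{-o(n)}$, because $m\{\kappa\leq Md^{j/2}\}\to1$. On $A_n$ we have $\|G_n\|_\infty\leq C$. As $\log\phi$ is quasi-psh, \eqref{tele} and \eqref{cln} give $\la L_{F_n}\omega^k,\log\phi\ra\geq-C$. By Jensen's inequality, $c_n\geq e^{-C}$ on $A_n$. Thus $\osc P^n\phi\geq\E c_n\geq e^{-o(n)}$, and (iii) fails.
\end{proof}

\subsection{The Riemann sphere}
The first case of the following proof uses Furstenberg's martingale \cite{Fu}. The second uses a comparison of potentials in the spirit of Eremenko and Sodin \cite{ES}.

\begin{proof}[Proof of Theorem \ref{sphere}]
In the monomial case, $\omega$ differs from the uniform measure on the unit circle by $dd^c$ of a bounded function. So $L_{F_n}\omega$ is asymptotic to the uniform measure on $\{|F_n|=1\}$, which gives the stated criterion.

An exceptional set has at most two points, and two points give the monomial case. By Theorem \ref{main}, we may therefore assume that $\{\infty\}$ is the only exceptional set. Then $\supp m$ consists of polynomials.

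\smallskip
\emph{Case 1: there is a $P$-invariant probability measure $\nu_0$ with $\nu_0(\C)>0$.}
Since $\C$ is totally invariant, we may assume that $\nu_0(\C)=1$. We have
$$\nu_0\{z\}=\int d^{-1}\deg_z(f)\,\nu_0\{f(z)\}\,dm(f).$$
Suppose that $z$ is an atom of maximal mass. Then for almost every $f$, $\deg_zf=d$ and $f(z)$ is again an atom of maximal mass. A polynomial has at most one finite point of local degree $d$. So $z$ is the only maximal atom, and $\{z,\infty\}$ is exceptional. This contradiction shows that $\nu_0$ has no atoms.

The set of critical values in Lemma \ref{local} has at most $e_0\ell$ points. Hence, for $\|\phi\|_{\mathscr C^2}\leq1$,
$$|\la\nu_0,\psi_n\ra-c_n|\leq Cd^{-\ell}+C_\delta d^{-n/2}+C\ell\sup_a\nu_0(B(a,\delta)).$$
Let $n\to\infty$, then $\delta\to0$, then $\ell\to\infty$. We get $\la\nu_0,\psi_n\ra-c_n\to0$. Since $\la\nu_0,\psi_n\ra$ is a bounded martingale, $c_n$ converges almost surely. A countable dense set of functions $\phi$ gives the convergence of $L_{F_n}\omega$.

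\smallskip
\emph{Case 2: $\delta_\infty$ is the only $P$-invariant probability measure.}
We show that $L_{F_n}\omega\to\delta_\infty$ almost surely.

Call a polynomial unicritical if it has a single finite critical point. If $h\circ g$ is unicritical, then so are $g$ and $h$, and the critical value of $g$ is the critical point of $h$. If this held for all $g,h\in\supp m$, there would be a finite exceptional point. So with positive probability $f_1\circ f_0$ is not unicritical. The fibres of such a polynomial over $\C$ all have at least two points, and over large values they are asymptotic to regular polygons. Hence there is $c>0$ such that, with positive probability, every fibre of $f_1\circ f_0$ over $\C$ contains points $y,y'$ with
\begin{equation}\label{sep}
|y-y'|\geq c\max(1,|y|,|y'|).
\end{equation}

Let $\phi\geq0$ be continuous and vanish exactly at $\infty$, and let $M=\lim\max\psi_n$. The operator $P$ preserves continuous functions, so the Ces\`aro means of $\E L_{F_n}\omega$ tend to $\delta_\infty$. Choose deterministic times $n_j$ with $n_{j+1}\geq n_j+2$ and $\sum_j\E c_{n_j}<\infty$. By Borel--Cantelli, there is almost surely an infinite set of times $n$ along which $L_{F_n}\omega\to\delta_\infty$ and $f_{n+1}\circ f_n$ has property \eqref{sep}. We work along these times.

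Choose $y_n,y_n'$ satisfying \eqref{sep} in the fibre of $f_{n+1}\circ f_n$ over a maximum point of $\psi_{n+2}$. Put
$$v_n=d^{-n}\log|F_n-y_n|,\qquad v_n'=d^{-n}\log|F_n-y_n'|,\qquad u_n=d^{-n}\log^+|F_n| .$$
By \eqref{sep}, $\max(v_n,v_n')=\max(u_n,t_n)+O(d^{-n})$ for some constants $t_n$. Since $L_{F_n}\omega\to\delta_\infty$, the functions $u_n$ tend to $0$ in $L^1_{loc}(\C)$ after subtraction of constants. So there are constants $b_n$ with
$$\max(v_n-b_n,\ v_n'-b_n)\to0\quad\text{in }L^1_{loc}(\C).$$
After extracting a subsequence and possibly exchanging $y_n$ and $y_n'$, the functions $v_n-b_n$ converge in $L^1_{loc}$ to a non-positive subharmonic function on $\C$. This limit is constant. Thus $L_{F_n}\delta_{y_n}\to\delta_\infty$, that is, $\psi_n(y_n)\to0$. Now
$$\max\psi_{n+2}\leq(1-d^{-2})\max\psi_n+d^{-2}\psi_n(y_n).$$
In the limit, $M\leq(1-d^{-2})M$. Therefore $M=0$, and $c_n\to0$ along the full sequence.
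\end{proof}

\section{Ergodic properties of $(X,\mathscr B,\mu,\tau)$}

Assume that $\mu_\lambda$ exists. By \eqref{inv}, $\mu_\lambda=L_{F_n}\mu_{\theta^n\lambda}$. Since $F_n$ is independent of $\theta^n\lambda$, for non-negative measurable $\varphi$ on $X$ and $\psi$ on $\pk$ we have
\begin{equation}\label{dual}
\int(\varphi\circ\tau^n)\,\psi\,d\mu=\E\,\big\la\mu_{\theta^n\lambda},\varphi(\theta^n\lambda,\cdot)\,\LL_{F_n}\psi\big\ra=\int\varphi\,P^n\psi\,d\mu .
\end{equation}
This identity is also the starting point in \cite{B}. It shows that $\mu$ is $\tau$-invariant and that $\nu$ is $P$-invariant. It also reduces Theorem \ref{mixing} to estimates for $P^n$.

\begin{lem}\label{Lq}
If $\kappa\in L^q(m)$ with $1<q<\infty$, then $\K$ is bounded in $L^q(\nu)$.
\end{lem}

\begin{proof}
Let $v\in\K$, and put $w_t=\max(v,-t)-v=(|v|-t)^+$. Then $\|w_t\|_*\leq1$, and $\int w_t\,\omega^k\leq Ce^{-\rho t}$ by \eqref{skoda}. Let $K_j=\sum_{i<j}\kappa(f_i)$. Lemma \ref{pot} gives $L_{F_j}\omega^k\leq e^{C_1K_j}\omega^k$. By \eqref{cln} and \eqref{tail},
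$$\la\mu_\lambda,w_t\ra\leq Ce^{C_1K_j-\rho t}+C\,\Gamma_j .$$
We use this for $AK_j\leq t<AK_{j+1}$, where $A=2C_1/\rho$. Since $|v|^q=q(q-1)\int_0^\infty t^{q-2}w_t\,dt$, we obtain
$$\la\mu_\lambda,|v|^q\ra\leq C+C\sum_{j\geq0}K_{j+1}^{q-1}\,\Gamma_j .$$
By the inequalities of H\"older and Minkowski, $\E(K_{j+1}^{q-1}\Gamma_j)\leq C(j+1)^{q-1}d^{-j}\|\kappa\|_{L^q(m)}^q$. This is summable.
\end{proof}

\begin{prop}\label{decay}
Let $\la\nu,\psi\ra=0$ and $0<\alpha\leq1$.
\begin{enumerate}
\item[(a)] If $m$ has no exceptional set, then $\|P^n\psi\|_\infty\leq C\gamma^{\alpha n/2}\|\psi\|_{\mathscr C^\alpha}$.
\item[(b)] If $\log\kappa\in L^1(m)$, then $\|P^n\psi\|_{L^1(\nu)}\leq C\,\E\big[\min(1,d^{-n}\Gamma_0)^{\alpha/2}\big]\,\|\psi\|_{\mathscr C^\alpha}$.
\item[(c)] If $\kappa\in L^q(m)$ with $1<q<\infty$, then $\|P^n\psi\|_{L^q(\nu)}\leq Cd^{-n}\|\psi\|_*$.
\end{enumerate}
\end{prop}

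\begin{proof}
The function $P^n\psi$ has $\nu$-mean zero. So in each case it suffices to bound its distance to a constant. Part (a) then follows from Theorem \ref{main} by interpolation.

Put $\psi_n=\LL_{F_n}\psi$ and $c_n=\int\psi_n\omega^k$, so that $P^n\psi-\E c_n=\E(\psi_n-c_n)$. If $\psi$ is dsh, \eqref{dec} and \eqref{contr} give functions $v^\pm\in\K$ such that, outside a pluripolar set,
$$|\psi_n-c_n|\leq d^{-n}\|\psi\|_*\,(C+|v^+|+|v^-|).$$
The measures $\mu_\lambda$ and $\nu$ do not charge pluripolar sets. Part (c) follows from Lemma \ref{Lq} and Minkowski's inequality.

For (b), let $\lambda'$ be a second sequence. By \eqref{cln} and \eqref{tail},
$$\|\psi_n-c_n\|_{L^1(\mu_{\lambda'})}\leq Cd^{-n}\,\Gamma_0(\lambda')\,\|\psi\|_{\mathscr C^2}.$$
The left side is also at most $2\|\psi\|_\infty$. We interpolate between these two bounds, and then integrate in $\lambda$ and $\lambda'$.
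\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
By \eqref{dual}, $C_n(\varphi,\psi)=\int\varphi\,P^n(\psi-\la\nu,\psi\ra)\,d\mu$. Apply H\"older's inequality, Lemma \ref{Lq} and Proposition \ref{decay}.
\end{proof}

\begin{rem}\label{sharp}
Consider the family of Theorem \ref{counter} with $\log\kappa\in L^1(m)$. The measure $\mu_\lambda$ lives on the torus $\{|z_i/z_0|=e^{s}\}$, where $s=\sum_jd^{-j-1}\xi_j$. So the dsh function $\log|z_1/z_0|$ has the law of $s$ under $\nu$. By independence of the summands, it belongs to $L^q(\nu)$ only if $\kappa\in L^q(m)$.
\end{rem}

\begin{prop}\label{erg}
If $m$ has no exceptional set, or if $\log\kappa\in L^1(m)$, then $(X,\mathscr B,\mu,\tau)$ is mixing.
\end{prop}

\begin{proof}
By Proposition \ref{decay} and density, $P^n\chi\to\la\nu,\chi\ra$ in $L^1(\nu)$ for every continuous $\chi$. Let $\Psi=a(f_0,\dots,f_{j-1})\chi(x)$ with $a$ bounded, and let $\varphi$ be bounded. As in \eqref{dual}, for $n\geq j$,
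$$\int(\varphi\circ\tau^n)\,\Psi\,d\mu=\E\Big[a\int\varphi\,P^{n-j}(\LL_{F_j}\chi)\,d\mu\Big].$$
This tends to $\E\big[a\,\la\nu,\LL_{F_j}\chi\ra\big]\int\varphi\,d\mu=\int\Psi\,d\mu\int\varphi\,d\mu$. The functions $\Psi$ span a dense subspace of $L^2(\mu)$.
\end{proof}

\section{Stochastic properties and the Markov chain of pre-images}

We use the following form of the martingale method.

\begin{thm}[Gordin \cite{Go}, Liverani \cite{Li}]\label{gordin}
Let $(X,\mu,\tau)$ be an ergodic system, let $U^*$ be the adjoint of $\varphi\mapsto\varphi\circ\tau$, and let $\Psi\in L^2(\mu)$ be real with mean zero. Assume either that $\sum_n\|U^{*n}\Psi\|_{L^2}<\infty$, or that $\Psi$ is bounded and $\sum_n\|U^{*n}\Psi\|_{L^1}<\infty$. Then $n^{-1/2}\sum_{j<n}\Psi\circ\tau^j$ converges in law to the centered Gaussian of variance
$$\sigma^2=\int\Psi^2d\mu+2\sum_{n\geq1}\int\Psi\,U^{*n}\Psi\,d\mu .$$
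If $\sigma=0$, then $\Psi=h\circ\tau-h$ with $h=\sum_{n\geq1}U^{*n}\Psi$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{clt}]
The system is ergodic by Proposition \ref{erg}, and $U^{*n}\psi=P^n\psi$ by \eqref{dual}. In cases (a) and (c), Proposition \ref{decay} gives $\sum_n\|P^n\psi\|_{L^2(\nu)}<\infty$. In case (b) it gives
$$\sum_n\|P^n\psi\|_{L^1(\nu)}\leq C(1+\E\log\Gamma_0)\|\psi\|_{\mathscr C^\alpha}.$$
Since $\Gamma_0\leq C\sup_jd^{-j/2}\kappa(f_j)$, we have
$$\E\log\Gamma_0\leq C+\sum_{j\geq0}\int\Big(\log\kappa-\frac j2\log d\Big)^+dm\leq C+C\int(\log\kappa)^2\,dm<\infty .$$
So Theorem \ref{gordin} applies in all three cases.

It remains to treat the Markov chain. For bounded measurable functions $\chi_0,\dots,\chi_{n-1}$ on $\pk$, repeated use of \eqref{dual} gives
$$\int\prod_{j<n}\chi_j(F_j(x))\,d\mu=\big\la\nu,\ \chi_{n-1}P\big(\chi_{n-2}P(\cdots P\chi_0)\big)\big\ra .$$
Thus $(F_{n-1}(x),\dots,F_1(x),x)$ has under $\mu$ the same law as $(Z_0,\dots,Z_{n-1})$. The two sums in the statement therefore have the same distribution for every $n$.
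\end{proof}

\end{document}
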